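\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\weak}{\rightharpoonup}

\newtheorem{theo}{Theorem}
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title{Averaging and the converse to the Ambrosetti-Prodi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calanchi, Tomei and Zaccur proved that convexity cannot be dropped from the
Ambrosetti-Prodi theorem: for a generic nonconvex $f$, the map
$F(u)=-\Delta u-f(u)$ takes some value at least four times. We give a short
proof. Near a function which oscillates rapidly between two values, $f$ acts as an
average of two of its translates, and for a suitable average the result comes down
to Taylor's formula. No perturbation theory of eigenvalues is used, and the
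genericity assumption disappears.
\end{abstract}

\noindent{\bf MSC-class:} 35J91, 35B32, 35B27.

\bigskip

The theorem of Ambrosetti and Prodi \cite{AP} counts exactly the solutions of a
semilinear Dirichlet problem. We recall it with the hypotheses of Manes and
Micheletti \cite{MM}. Let $\mu_1<\mu_2$ be the first two Dirichlet eigenvalues of
$-\Delta$ on a smooth bounded domain.

\begin{theo*}[Ambrosetti-Prodi]
Let $f$ be smooth, with $f''>0$ and $\inf f'<\mu_1<\sup f'<\mu_2$, $\inf f'>-\infty$.
A hypersurface divides $C^{0,\alpha}$ into two regions. The Dirichlet problem
$-\Delta u-f(u)=y$ has no solution for $y$ in one region, two for $y$ in the
other, and one for $y$ on the hypersurface.
\end{theo*}

The work of Berger, Podolak and Church \cite{BP,BC} explains this count: the
operator is a global fold. In answer to a question of Dancer, Calanchi, Tomei and
Zaccur \cite{CTZ} showed that the count fails when $f$ is not convex. Their result is
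the one quoted in recent work on the necessity of convexity \cite{PS}, and we know
of no proof by a different method. This note provides one.

The setting is that of \cite{CTZ}. Let $\Omega\subset\RR^n$ be a bounded domain with
piecewise smooth (Lipschitz) boundary, and let $H^0=L^2(\Omega)$. A boundary
condition is a domain $H^2_b\subset H^2(\Omega)$ on which $-\Delta$ is self-adjoint,
with eigenvalues $\mu_1<\mu_2\le\cdots\to\infty$. We assume that the normalized
eigenfunction $\psi$ of $\mu_1$ is positive and bounded. The {\it standard} boundary
conditions of \cite{CTZ}, among them Dirichlet, Neumann and periodic conditions, have
this property by definition.

The H\"older spaces are $B^0=C^{0,\alpha}(\overline\Omega)$ and
$B^2_b=H^2_b\cap C^{2,\alpha}(\overline\Omega)$, for $0<\alpha<1$ (on the torus, in
the periodic case). Statements about them rely on linear Schauder theory
\cite[Chapter 6]{GT}, which we take for granted in the following form, as does
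\cite[Section 1.1]{CTZ}:
\[
\psi\in B^2_b,\quad\hbox{and}\quad -\Delta-c:B^2_b\to B^0
\ \hbox{ is an isomorphism for } c<\mu_1. \eqno{(S)}
\]
The nonlinearity $f\in C^2(\RR)$ satisfies three hypotheses.
\begin{itemize}
\item[(1)] (interaction with $\mu_1$ only) $m\le f'\le M$, for constants
$m<\mu_1<M<\mu_2$.
\item[(2)] (nonresonance) For some $\epsilon>0$, we have $f'>\mu_1+\epsilon$ near
$+\infty$ and $f'<\mu_1-\epsilon$ near $-\infty$.
\item[(3)] (nonconvexity) $f''(a)<0$ for some $a\in\RR$.
\end{itemize}

\begin{theo}\label{main}
Assume $(1)$, $(2)$, $(3)$ and set $F(u)=-\Delta u-f(u)$. There is a nonempty open set
$U\subset H^0$ such that, for each $u\in U\cap H^2_b$, the point $F(u)$ has at least
four preimages in $H^2_b$.

In the H\"older setting $(S)$, every set $D\subset B^2_b$ which is dense in $H^0$
contains a function $u$ for which $y=F(u)\in B^0$ has at least four preimages in
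$B^2_b$.
\end{theo}

This is Theorem 1 of \cite{CTZ} under weaker hypotheses. There $f$ is smooth, $f''$
has a zero, and a genericity condition is invoked to make this zero simple, which
implies $(3)$.

The role of $D$ needs a comment. The wording in \cite{CTZ} places all four solutions
in $D$, while the argument there constructs one function of $D$. For $D=B^2_b$ the
two readings agree. For general $D$ only the second can hold, since under Dirichlet
conditions $F$ is injective on $D=C_0^\infty(\Omega)$. Indeed, the difference of two
distinct preimages of a point lies in the kernel of $-\Delta-q$ for a bounded
potential $q\le M<\mu_2$. By min-max it is a ground state, so it has no zeros in
$\Omega$ and cannot have compact support.

Theorem \ref{main} is proved in Section \ref{sec:proof}. We keep two ideas from
\cite{CTZ}: to search for a dip in the height of $F$ along a fiber of Berger and
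Podolak, and to start from a function with two values, one where $f''$ is negative
and one where $f''$ is at worst slightly positive. In \cite{CTZ} the two values occupy
complementary sectors of $\Omega$. The angle is adjusted until the lowest eigenvalue
of $DF$ vanishes, and the dip is detected by differentiating this eigenvalue. This
calls for continuity and differentiability of eigenvalues and eigenfunctions with
respect to discontinuous potentials, and for a smoothing which keeps the eigenvalue
at zero.

Here the two values occupy thin alternating slabs. In the limit, the ground state is
$\psi$ itself, and the adjustment is a linear equation for the proportion of the two
values. Heights are compared at three points only, so they need not be
differentiable, and smoothing is a matter of density.

Producing convex combinations by fast oscillation is a classical device (see Tartar
\cite{T}). Its closest precedent in this subject is Lemma 3.5 of Malta, Saldanha and
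Tomei \cite{MST}, where singularities of the periodic operator $u'+f(u)$ are obtained
from those of an operator with averaged nonlinear term. We do not treat the further
results of \cite{CTZ} on cusps; for that side of the theory see also the survey
\cite{CR}.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

In Section \ref{sec:fibers} we attach to each $u\in H^0$ a continuous height
$h_u:\RR\to\RR$. Its zeros give preimages of $F(u)$, and it tends to $-\infty$ at both
ends. It is then enough to make $h_u$ positive, negative and positive again. In
Section \ref{sec:average} we find an average of translates of $f$ whose height has a
strict local minimum. In Section \ref{sec:four} we transfer this dip to $f$.

Subtracting $m$ from $-\Delta$ and $ms$ from $f(s)$ does not change $F$. After this
shift, and keeping the names of the constants, we have
\[
F(u)=Au-f(u),\qquad 0\le f'\le M<\mu_2,\qquad A\psi=\mu\psi,\quad \mu=\mu_1>0 .
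\]
Brackets and $\|\cdot\|$ denote the inner product and norm of $H^0$, and $\weak$
denotes weak convergence. Let $P$ be the orthogonal projection onto $\psi^\perp$ and
set $K=A^{-1}P$. The operator $K:H^0\to H^0$ is compact, $K\psi=0$ and
$\|K\|=1/\mu_2$.

\subsection{Fibers and their heights}\label{sec:fibers}

We construct fibers by the usual contraction argument (\cite{BP}, \cite{P},
\cite{CTZ2}). Call $N:H^0\to H^0$ {\it admissible} if $N(0)=0$ and $N$ is Lipschitz with
constant $M$. For such $N$ and $t\in\RR$, the map $w\mapsto t\psi+KN(w)$ is a
contraction of $H^0$ with constant $\rho=M/\mu_2<1$. Its fixed point $v=v_N(t)$
defines the {\it height} $h_N(t)$:
\begin{equation}\label{eq:fiber}
v=t\psi+KN(v),\qquad h_N(t)=\mu t-\langle N(v),\psi\rangle .
\end{equation}
Note that $v_N(0)=0$ and $h_N(0)=0$. From \eqref{eq:fiber},
\begin{equation}\label{eq:solves}
v\in H^2_b,\qquad \langle v,\psi\rangle=t,\qquad Av-N(v)=h_N(t)\,\psi .
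\end{equation}
As for any contraction, the distance to the fixed point is controlled by the
displacement:
\begin{equation}\label{eq:banach}
(1-\rho)\,\|v_N(t)-w\|\le\|t\psi+KN(w)-w\|\qquad\hbox{for all } w\in H^0 .
\end{equation}
The key fact is that heights are stable under {\it weak} convergence of the
nonlinearity.

\begin{prop}\label{prop:weak}
Let $N_k$ and $N$ be admissible, with $N_k(w)\weak N(w)$ for each $w\in H^0$. If
$t_k\to t$, then $h_{N_k}(t_k)\to h_N(t)$.
\end{prop}

\begin{proof}
Set $v_k=v_{N_k}(t_k)$ and $v=v_N(t)$. By \eqref{eq:banach} and the compactness of $K$,
\[
(1-\rho)\,\|v_k-v\|\le|t_k-t|+\|K(N_k(v)-N(v))\|\to0 .
\]
Hence $\|N_k(v_k)-N_k(v)\|\to0$ and $N_k(v_k)\weak N(v)$. Now use the formula for the
height in \eqref{eq:fiber}.
\end{proof}

Each $u\in H^0$ gives an admissible map
\[
N_u(w)=f(u+w)-f(u),
\]
whose fixed point and height we denote by $v_u(t)$ and $h_u(t)$. Since
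$\|N_u(w)-N_{\tilde u}(w)\|\le2M\|u-\tilde u\|$, Proposition \ref{prop:weak} shows that
$h_u(t)$ is continuous in $(u,t)\in H^0\times\RR$. If $u\in H^2_b$, then
\eqref{eq:solves} reads
\begin{equation}\label{eq:preimage}
F(u+v_u(t))=F(u)+h_u(t)\,\psi .
\end{equation}
As $\langle v_u(t),\psi\rangle=t$, distinct zeros of $h_u$ give distinct preimages of
$F(u)$.

The next estimate is also classical (\cite{BP}, \cite[Proposition 6]{CTZ}).

\begin{prop}\label{prop:ends}
For each $u\in H^0$, $h_u(t)\to-\infty$ as $|t|\to\infty$.
\end{prop}

\begin{proof}
By $(2)$, $f(s)\ge\mu s+\epsilon|s|-C$ for all $s\in\RR$. Let $v=v_u(t)$. Since $\psi>0$
and $\langle v,\psi\rangle=t$,
\[
h_u(t)=\mu t-\langle f(u+v)-f(u),\psi\rangle
\le-\epsilon\,\langle|u+v|,\psi\rangle+C_1\le-\epsilon|t|+C_2 ,
\]
with $C_1$ and $C_2$ independent of $t$.
\end{proof}

\subsection{An averaged nonlinearity}\label{sec:average}

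\begin{lemma}\label{lemma:average}
There are $a,b\in\RR$ and $\theta\in(0,1]$ for which
\[
\overline f(s)=\theta\,\big(f(a+s)-f(a)\big)+(1-\theta)\,\big(f(b+s)-f(b)\big)
\]
satisfies $\overline f'(0)=\mu$ and $\overline f''(0)<0$.
\end{lemma}

\begin{proof}
Take $a$ from $(3)$ and set $p=|f'(a)-\mu|$. By $(2)$ there is a half-line $J$ on which
$|f'-\mu|>\epsilon$ and $(f'-\mu)(f'(a)-\mu)\le0$. Since $f'$ is bounded,
$\inf_Jf''\le0$, so there is $b\in J$ with $p\,f''(b)<-\epsilon f''(a)$. Set
$q=|f'(b)-\mu|>\epsilon$ and $\theta=q/(p+q)$. Then $\overline f'(0)=\mu$ and
\[
(p+q)\,\overline f''(0)=q\,f''(a)+p\,f''(b)<(q-\epsilon)\,f''(a)<0 . \qedhere
\]
\end{proof}

The map $w\mapsto\overline f(w)$ is admissible. Let $\overline h$ be its height.

\begin{prop}\label{prop:dip}
There is $\tau>0$ with $\overline h(-\tau)>0$ and $\overline h(\tau)>0$.
\end{prop}

\begin{proof}
Write $\overline f(s)=\mu s+G(s)$, so that $G(0)=G'(0)=0$ and $G''(0)<0$. As $G'$ is
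bounded, $|G'(s)|\le C|s|$ on all of $\RR$, and therefore
\begin{equation}\label{eq:G}
|G(r)-G(s)|\le C\,(|r|+|s|)\,|r-s| .
\end{equation}
Let $v$ be the fixed point in \eqref{eq:fiber} for $N=\overline f$, and let $t\to0$. Take
$w=t\psi$ in \eqref{eq:banach}. Since $K\psi=0$ and $\psi$ is bounded,
\[
(1-\rho)\,\|v-t\psi\|\le\|KG(t\psi)\|=O(t^2).
\]
By \eqref{eq:G} and the Cauchy-Schwarz inequality,
\[
|\langle G(v)-G(t\psi),\psi\rangle|
\le C\,\|\psi\|_\infty\,(\|v\|+|t|)\,\|v-t\psi\|=O(|t|^3).
\]
Finally, $\langle v,\psi\rangle=t$ and Taylor's formula give
\[
\overline h(t)=-\langle G(v),\psi\rangle=-\langle G(t\psi),\psi\rangle+O(|t|^3)
=-\frac{G''(0)}{2}\,t^2\int_\Omega\psi^3+o(t^2),
\]
which is positive for small $t\ne0$.
\end{proof}

\subsection{From two values to four preimages}\label{sec:four}

Let $\chi_k(x)$ be $1$ if the fractional part of $kx_1$ is less than $\theta$, and $0$
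otherwise. Then $\int\chi_k\varphi\to\theta\int\varphi$ for every
$\varphi\in L^1(\RR^n)$: this is clear for characteristic functions of boxes, whose
span is dense. On $\Omega$, consider the two-valued functions
\[
u_k=a\,\chi_k+b\,(1-\chi_k).
\]
For each $w\in H^0$,
\[
N_{u_k}(w)=\chi_k\,\big(f(a+w)-f(a)\big)+(1-\chi_k)\,\big(f(b+w)-f(b)\big)
\ \weak\ \overline f(w).
\]
By Propositions \ref{prop:weak} and \ref{prop:dip}, we may fix $z=u_k$, with $k$ large,
so that
\[
h_z(-\tau)>0,\qquad h_z(0)=0,\qquad h_z(\tau)>0 .
\]

We now move the base point part of the way up the dip. Choose $\sigma\in(0,\tau)$ with
$0<h_z(\sigma)<\min\{h_z(-\tau),h_z(\tau)\}$ and set $u_*=z+v_z(\sigma)$. Then
\[
N_{u_*}\big(v_z(t)-v_z(\sigma)\big)=N_z(v_z(t))-N_z(v_z(\sigma)).
\]
Subtract the equations \eqref{eq:fiber} for $N_z$ at $t$ and at $\sigma$. By uniqueness
of the fixed point, $v_{u_*}(t-\sigma)=v_z(t)-v_z(\sigma)$, and so
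\[
h_{u_*}(t-\sigma)=h_z(t)-h_z(\sigma).
\]
Thus, for $t_1=-\tau-\sigma$, $t_2=-\sigma$ and $t_3=\tau-\sigma$, the function $u_*$
belongs to
\[
U=\{\,u\in H^0:\ h_u(t_1)>0,\ \ h_u(t_2)<0,\ \ h_u(t_3)>0\,\}.
\]
This set is open, because $h_u(t)$ is continuous in $u$. For $u\in U$, Proposition
\ref{prop:ends} and the intermediate value theorem give a zero of $h_u$ in each of
\[
(-\infty,t_1),\qquad(t_1,t_2),\qquad(t_2,t_3),\qquad(t_3,\infty).
\]
If also $u\in H^2_b$, these zeros yield four preimages $u+v_u(t)$ of $F(u)$, by
\eqref{eq:preimage}. This is the first assertion of Theorem \ref{main}.

For the second, pick $u\in U\cap D$, which is possible since $D$ is dense. The four
preimages then belong to $B^2_b$ by elliptic regularity, in the form of Proposition
\ref{prop:holder} below. \qed

\section{Appendix: H\"older regularity}

For the usual boundary conditions the next statement is a routine bootstrap. We
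derive it from $(S)$ alone, so that all standard boundary conditions are covered.

\begin{prop}\label{prop:holder}
Assume $(S)$. If $u\in B^2_b$, then $v_u(t)\in B^2_b$ for every $t\in\RR$.
\end{prop}

\begin{proof}
By $(S)$, $K:B^0\to B^2_b$ is bounded. Since $f$ is Lipschitz,
$\|N_u(w)\|_{B^0}\le C(1+\|w\|_{B^0})$. Hence the iterates $w_0=0$,
$w_{j+1}=t\psi+KN_u(w_j)$, which converge to $v=v_u(t)$ in $H^0$, lie in $B^2_b$ and
satisfy
\[
\|w_{j+1}\|_{B^2_b}\le C_1\,(1+\|w_j\|_{B^0}).
\]
The inclusion $B^2_b\subset B^0$ is compact, so Ehrling's inequality
$\|w\|_{B^0}\le\delta\|w\|_{B^2_b}+C_\delta\|w\|$ holds for each $\delta>0$. Take
$\delta=1/(2C_1)$. As $\|w_j\|$ is bounded, we get
$\|w_{j+1}\|_{B^2_b}\le\frac12\|w_j\|_{B^2_b}+C_2$, and the iterates are bounded in
$B^2_b$. A subsequence converges in $B^0$, so $v\in B^0$, and then
$v=t\psi+KN_u(v)\in B^2_b$.
\end{proof}

\begin{thebibliography}{99}

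\bibitem{AP} A. Ambrosetti and G. Prodi, On the inversion of some differentiable
mappings with singularities between Banach spaces, {\it Ann. Mat. Pura Appl.} 93
(1972), 231--246.

\bibitem{BC} M. S. Berger and P. T. Church, Complete integrability and perturbation
of a nonlinear Dirichlet problem I, {\it Indiana Univ. Math. J.} 28 (1979), 935--952.

\bibitem{BP} M. S. Berger and E. Podolak, On the solutions of a nonlinear Dirichlet
problem, {\it Indiana Univ. Math. J.} 24 (1975), 837--846.

\bibitem{CR} M. Calanchi and B. Ruf, Nonlinearities and singularities in elliptic
boundary value problems, {\it Discrete Contin. Dyn. Syst.},
doi:10.3934/dcds.2026101.

\bibitem{CTZ} M. Calanchi, C. Tomei and A. Zaccur, Cusps and a converse to the
Ambrosetti-Prodi theorem, {\it Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 18 (2018),
483--507. Numbering and wording refer to the preprint arXiv:1508.01436.

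\bibitem{CTZ2} M. Calanchi, C. Tomei and A. Zaccur, Fibers and global geometry of
functions, arXiv:1506.05090.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{MST} I. Malta, N. C. Saldanha and C. Tomei, Morin singularities and global
geometry in a class of ordinary differential operators, {\it Topol. Methods Nonlinear
Anal.} 10 (1997), 137--169.

\bibitem{MM} A. Manes and A. M. Micheletti, Un'estensione della teoria variazionale
classica degli autovalori per operatori ellittici del secondo ordine, {\it Boll. Un.
Mat. Ital.} (4) 7 (1973), 285--301.

\bibitem{PS} M. L. Pasinato and B. Sirakov, A priori estimates and exact solvability
for non-coercive stochastic control equations, arXiv:2601.13444.

\bibitem{P} E. Podolak, On the range of operator equations with an asymptotically
nonlinear term, {\it Indiana Univ. Math. J.} 25 (1976), 1127--1137.

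\bibitem{T} L. Tartar, Compensated compactness and applications to partial
differential equations, in {\it Nonlinear Analysis and Mechanics: Heriot-Watt
Symposium, Vol. IV}, Pitman, 1979, 136--212.

\end{thebibliography}

\end{document}
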